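\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ob}{\mathsf{b}}
\newcommand{\oB}{\mathsf{B}}
\newcommand{\ot}{\mathsf{t}}
\newcommand{\oN}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ado's theorem for locally finite Lie algebras]{Ado's Theorem and Central Extensions of Locally Finite Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
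It is shown that in characteristic zero a locally finite Lie algebra with an algebraic adjoint representation need not embed in a locally finite associative algebra. One counterexample is a perfect central extension of a simple Lie algebra. Another is a locally nilpotent Engel Lie algebra, which therefore lies in no associative nil algebra. The obstruction is identified for the central extensions of $[A,A]$, where $A$ is a simple unital locally finite associative algebra: such an extension embeds in a locally finite associative algebra if and only if its class vanishes in the periodic cyclic cohomology of $A$.
\end{abstract}

\maketitle

\section{Introduction}

We call a Lie algebra \emph{embeddable} if it is isomorphic to a Lie subalgebra of a locally finite associative algebra. Here \emph{locally finite} means that all finitely generated subalgebras have finite dimension. Ado's theorem \cite{Ado} says that finite dimensional Lie algebras are embeddable, and the problem is to find its analogue for locally finite Lie algebras. We work over an algebraically closed field $F$ of characteristic zero.

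There is an evident necessary condition. An embeddable Lie algebra $L$ is \emph{ad-algebraic}, that is, each operator $\ad x$, $x\in L$, is a root of a non-zero polynomial. The embedding problem was studied by Baranov \cite{Bar1,Bar2}, who introduced diagonal locally finite Lie algebras. He proved that for a simple locally finite Lie algebra the properties of being embeddable, ad-algebraic and diagonal are equivalent. Bahturin, Baranov and Zalesski \cite{BBZ} then described these simple Lie algebras in terms of involution simple associative algebras.

For an arbitrary locally finite ad-algebraic Lie algebra $L$, the adjoint representation shows that the quotient of $L$ by its centre is embeddable. So, just as in Ado's theorem, the whole difficulty lies in the centre. This leaves the following question, to which we have found no answer in the literature.

\begin{question}\label{Q}
Is every locally finite ad-algebraic Lie algebra embeddable?
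\end{question}

In positive characteristic the answer is yes for algebras of countable dimension, see Remark \ref{charp}. Our first main result is that in characteristic zero the answer is no, both for algebras very close to simple ones and for locally nilpotent algebras.

\begin{thm}\label{Main1}
There are locally finite ad-algebraic Lie algebras $L_1$ and $L_2$ of countable dimension over $F$ which embed in no algebraic associative algebra and have the following properties.

(1) $L_1$ is perfect, its centre is one-dimensional, and the quotient by the centre is simple.

(2) $L_2$ is locally nilpotent and $\ad x$ is nilpotent for every $x\in L_2$.
\end{thm}

Thus Baranov's criterion does not extend from simple Lie algebras to their perfect central extensions, and an Engel Lie algebra need not have a nil enveloping algebra. Our second main result says exactly what goes wrong in case (1). Let $A$ be an associative algebra and let $Z$ be a vector space. A \emph{cyclic $1$-cocycle} is a skew-symmetric bilinear map $\varphi\colon A\times A\to Z$ such that
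\begin{equation}\label{cyc}
\varphi(ab,c)+\varphi(bc,a)+\varphi(ca,b)=0 .
\end{equation}
It defines a Lie algebra $\widehat A=A\oplus Z$, in which $Z$ is central and
\[
[a,b]=ab-ba+\varphi(a,b)\qquad(a,b\in A).
\]
It also defines a class $[\varphi]$ in the cyclic cohomology $HC^1(A,Z)$. Let $S$ be the periodicity operator of Connes \cite{Con}. We say that $\varphi$ is \emph{periodically trivial} if $S^k[\varphi]=0$ for some $k$. Equivalently, $\varphi$ has zero image in the periodic cyclic cohomology $\varinjlim HC^{2k+1}(A,Z)$.

\begin{thm}\label{Main2}
Let $A$ be an infinite dimensional simple unital locally finite associative algebra over $F$.

(1) Every central extension of the simple Lie algebra $[A,A]$ by a vector space $Z$ is equivalent to the subalgebra $[A,A]\oplus Z$ of $\widehat A$ for some cyclic $1$-cocycle $\varphi$.

(2) This extension is embeddable if and only if $\varphi$ is periodically trivial.
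\end{thm}

For matrix algebras, part (1) is due to Kassel and Loday \cite{KL}; the point of the theorem is part (2). We do not treat non-unital algebras $A$ or the Lie algebras of orthogonal and symplectic type.

The closest precedent for Theorem \ref{Main1} known to us is due to Billig \cite{Bil}. He showed that an affine Kac--Moody algebra embeds in no associative PI-algebra, although the underlying loop algebra does. Those algebras are not locally finite. In our setting no finite set of relations can force the centre to vanish, because of Ado's theorem itself. What fails is uniformity. For every $k$ there is a finite dimensional nilpotent Lie algebra with an element $x$ such that $(\ad x)^3=0$, but $x$ satisfies no polynomial of degree $k$ in any faithful representation (Corollary \ref{findim}).

In Section \ref{sec:obstr} we show that a polynomial relation of degree $k$ on one suitable element forces $S^{k-1}[\varphi]=0$. In Section \ref{sec:simple} we construct locally finite enveloping algebras from periodically trivial cocycles and prove Theorem \ref{Main2}.

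In Section \ref{sec:nilp} we construct, for every $k$, a finite dimensional nilpotent associative algebra with a cyclic $1$-cocycle which is not annihilated by $S^k$. By Goodwillie's theorem \cite{Goo1}, no single nilpotent algebra works for all $k$. Mao and Mondal \cite[Remark 5.4]{MM} have recently shown that Goodwillie's theorem fails for locally nilpotent ideals. Their algebras are commutative and have periodic cyclic homology only in even degrees. We need classes of degree one, and we obtain them by a different construction, from a triangulated torus. Theorem \ref{Main1} is deduced in the last section.

\section{Preliminaries}

A homomorphism from a Lie algebra to an associative algebra is always understood with respect to the commutator. The following facts are well known.

\begin{lem}\label{basic}
Let $L$ be a locally finite Lie algebra.

(1) If $\rho$ is a homomorphism from $L$ to an associative algebra and all elements of $\rho(L)$ are algebraic, then $\rho(L)$ generates a locally finite algebra. In particular, $L$ is embeddable if and only if it embeds in an algebraic associative algebra.

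(2) If $L$ is embeddable, then it is ad-algebraic. If $L$ is ad-algebraic, then its quotient by the centre is embeddable.

(3) If $L$ is ad-algebraic, then every central extension of $L$ is locally finite and ad-algebraic.
\end{lem}

\begin{proof}
(1) Let $x_1,\dots,x_r$ be a basis of a subalgebra $H$ of $L$. The algebra generated by $\rho(H)$ is spanned by the monomials $\rho(x_1)^{m_1}\cdots\rho(x_r)^{m_r}$, and the exponents can be bounded.

(2) The operator $\ad x$ is the difference of the left and right multiplications by $x$, which are algebraic and commute. For the second statement apply (1) to $\ad$.

(3) The preimage of a finite dimensional subalgebra has finite dimensional derived algebra, so it is locally finite. If $p(\ad x)$ annihilates $L$, then $(\ad x)\,p(\ad x)$ annihilates the extension.
\end{proof}

\begin{rem}\label{charp}
Let $L$ be a locally finite ad-algebraic Lie algebra of countable dimension over a field of characteristic $p>0$. Jacobson's proof of Iwasawa's theorem \cite[Chapter VI]{Jac} shows that $L$ is embeddable. Indeed, write $L$ as the union of a chain of finite dimensional subalgebras and choose a basis $x_1,x_2,\dots$ adapted to the chain. For each $i$ there is a $p$-polynomial in $x_i$ of degree greater than one which is central in $U(L)$. The quotient of $U(L)$ by these elements is locally finite and contains $L$.
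\end{rem}

We now recall what we need about cyclic cohomology; see \cite[Chapters 1 and 2]{Lod}. Let $A$ be an associative algebra, not necessarily unital, and put $C^n(A,Z)=\Hom(A^{\otimes(n+1)},Z)$. For $a=(a_0,\dots,a_n)$ let
\[
d_ia=(a_0,\dots,a_ia_{i+1},\dots,a_n)\quad(0\le i<n),\qquad d_na=(a_na_0,a_1,\dots,a_{n-1}).
\]
For $f\in C^{n-1}(A,Z)$ and $g\in C^n(A,Z)$ put
\begin{gather*}
(\ob f)(a)=\sum_{i=0}^{n}(-1)^if(d_ia),\qquad (\ob'f)(a)=\sum_{i=0}^{n-1}(-1)^if(d_ia),\\
(\ot g)(a)=(-1)^ng(a_n,a_0,\dots,a_{n-1}),\qquad \oN g=(1+\ot+\dots+\ot^n)g .
\end{gather*}
A cochain $g$ is \emph{cyclic} if $\ot g=g$. The cyclic cochains form a complex under $\ob$, whose cohomology is $HC^*(A,Z)$. Its $1$-cocycles are those defined in the introduction. Cohomologous cocycles give isomorphic Lie algebras $\widehat A$, by an isomorphism which induces the identity on $Z$ and on $\widehat A/Z$.

Let $\psi\in C^{n-1}(A,Z)$ be a cyclic cocycle. There are cochains $\xi$ and $\eta$ with
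\begin{equation}\label{defS}
\oN\xi=\psi,\qquad \ob'\xi=(\ot-1)\eta ,
\end{equation}
and for any such choice $\ob\eta$ is a cyclic cocycle and $S[\psi]=[\ob\eta]$. This is the shift by two columns in the cyclic bicomplex. Other normalizations of $S$ differ from this one by non-zero scalars, which are irrelevant for us. The definitions use only the face maps $d_i$ and the rotations. So they apply to any sequence of sets or spaces with such maps satisfying the usual relations (a \emph{precyclic} set or module), and $S$ is natural.

We use two more standard facts. Suppose that $A$ is unital. A cochain is \emph{normalized} if it vanishes on $(a_0,\dots,a_n)$ whenever $a_i=1$ for some $i\ge1$. For a normalized cochain $\Phi\in C^{n+1}(A,Z)$ put
\[
(\oB\Phi)(a_0,\dots,a_n)=\sum_{i=0}^n(-1)^{ni}\,\Phi(1,a_i,\dots,a_n,a_0,\dots,a_{i-1}).
\]

\begin{thm}[{\cite[Sections 1.2, 2.1, 2.2 and 2.4]{Lod}}]\label{standard}
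Let $A$ be a unital associative algebra.

(1) A cyclic $1$-cocycle $\varphi$ is periodically trivial if and only if there are normalized cochains $\Phi_{2j}\in C^{2j}(A,Z)$, $j\ge0$, almost all zero, such that
\[
\ob\Phi_0+\oB\Phi_2=\varphi,\qquad \ob\Phi_{2j}+\oB\Phi_{2j+2}=0\quad(j\ge1).
\]

(2) (Morita invariance.) If $e$ is an idempotent with $AeA=A$, then the restriction map $HC^n(A,Z)\to HC^n(eAe,Z)$ is bijective.
\end{thm}

Denote by $E_{ij}(a)$ the matrix with entry $a$ in position $(i,j)$ and zeros elsewhere. A cyclic $1$-cocycle $\varphi$ on an algebra $R$ will always be extended to $M_n(R)$ by the rule
\begin{equation}\label{matrix}
\varphi(E_{ij}(a),E_{kl}(b))=\delta_{jk}\delta_{il}\,\varphi(a,b).
\end{equation}
If $R$ is unital, then $\varphi(1,R)=0$ by (\ref{cyc}). In general $\varphi$ extends to the algebra $R^+=F1\oplus R$ by putting $\varphi(1,R^+)=0$. If an algebra $A$ contains matrix units $e_{ij}$, $1\le i,j\le n$, and $R=e_{11}Ae_{11}$, then we regard $M_n(R)$ as a subalgebra of $A$, with $E_{ij}(a)=e_{i1}ae_{1j}$.

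\begin{lem}\label{normal}
Let $T$ be a finite dimensional semisimple subalgebra of an associative algebra $A$. Every cyclic $1$-cocycle on $A$ is cohomologous to a cocycle $\varphi$ with $\varphi(T,A)=0$. If $T$ contains matrix units $e_{ij}$, then such a cocycle satisfies (\ref{matrix}) on $M_n(e_{11}Ae_{11})$.
\end{lem}

\begin{proof}
By (\ref{cyc}), the map $a\mapsto\varphi(a,\cdot)$ is a derivation from $A$ to the bimodule $\Hom(A,Z)$. Since $T$ is separable, the restriction of this derivation to $T$ is inner. So there is a linear map $\lambda\colon A\to Z$ with $\varphi(s,a)=\lambda(sa-as)$ for all $s\in T$ and $a\in A$. Replace $\varphi$ by $\varphi-\ob\lambda$. Now (\ref{cyc}) gives $\varphi(as,b)=\varphi(a,sb)$ and $\varphi(sa,b)=\varphi(a,bs)$ for $s\in T$, and (\ref{matrix}) follows.
\end{proof}

\begin{lem}\label{simple}
Let $A$ be an infinite dimensional simple unital locally finite associative algebra.

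(1) The Lie algebra $[A,A]$ is simple.

(2) For every $n$ there is a finite dimensional semisimple subalgebra $T$ of $A$ which contains $1$ and whose simple components are matrix algebras of size at least $n$.

(3) For every non-zero idempotent $e$, the algebra $eAe$ is again infinite dimensional, simple, unital and locally finite.
\end{lem}

\begin{proof}
(1) The centre of $A$ is an algebraic field extension of $F$, so it is $F1$. By Herstein's theorem \cite[Chapter 1]{Her}, every proper ideal of $[A,A]$ lies in the centre of $A$. Taking traces in the regular representations of finite dimensional subalgebras, we see that $1\notin[A,A]$. The algebra $[A,A]$ is non-abelian by (2).

(2) Suppose that $A$ contains no copy of $M_n(F)$. By Wedderburn's principal theorem, each finite dimensional subalgebra satisfies the standard identity of degree $2n$ modulo its radical. So the values of the standard polynomial generate a nil ideal of $A$, which must be zero. By Kaplansky's theorem on primitive PI-algebras, $A$ is finite dimensional, a contradiction. Now choose a finite dimensional subalgebra $A_0$ containing $1$ and $M_n(F)$ such that $M_n(F)$ generates $A_0$ as an ideal. Every simple quotient of $A_0$ contains $M_n(F)$, so a Wedderburn complement $T$ of $A_0$ is as required.

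(3) Write $1=\sum u_iv_i$ with $u_i\in Ae$ and $v_i\in eA$. Then $A=\sum u_i(eAe)v_j$, so $eAe$ is infinite dimensional. The rest is clear.
\end{proof}

\section{Algebraic elements and the periodicity operator}\label{sec:obstr}

In this section we find an obstruction to embeddability. We call matrices $E_{i_1j_1}(a_1),\dots,E_{i_kj_k}(a_k)$ \emph{disjoint} if the $2k$ indices are distinct.

\begin{lem}\label{key}
Let $\varphi\colon R\times R\to Z$ be a cyclic $1$-cocycle, let $k\ge1$ and let $n\ge2k$. Let $L$ be a subalgebra of $\widehat{M_n(R)}$ containing $Z$ and all $E_{ij}(a)$ with $i\ne j$. Let $\rho$ be a homomorphism from $L$ to an associative algebra $U$ such that $\rho(u_1)\cdots\rho(u_k)=0$ for all disjoint $u_1,\dots,u_k$. Then $S^{k-1}[\rho\circ\varphi]=0$ in $HC^{2k-1}(R,U)$.
\end{lem}

\begin{proof}
Let $1\le m<n$ and let $a=(a_0,\dots,a_m)$ be a tuple of elements of $R$. For distinct indices $i_0,\dots,i_m$ put
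\[
X_r=\rho(E_{i_ri_{r+1}}(a_r)),
\]
where $r$ is read modulo $m+1$. Let $\eps=(\eps_0,\dots,\eps_m)$ be a non-constant sequence of signs. The elements $X_0,\dots,X_m$ can be ordered so that, for every $r$, the element $X_r$ precedes $X_{r+1}$ exactly when $\eps_r=+$. Their product in such an order does not depend on the order chosen, because $X_r$ and $X_s$ commute unless $s=r\pm1$. Let $P(a;\eps)$ be the average of this product over all choices of $i_0,\dots,i_m$. It is multilinear in $a$ and does not change when $a$ and $\eps$ are rotated simultaneously.

Suppose that $m\ge2$ and $0\le r\le m$. Let $\eps'$ be a non-constant sequence of $m$ signs, and let $\eps^{\pm}$ be obtained from $\eps'$ by inserting $\pm$ in position $r$. Then
\begin{equation}\label{flip}
P(a;\eps^+)-P(a;\eps^-)=P(d_ra;\eps').
\end{equation}
Indeed, $i_r\ne i_{r+2}$, so
\[
\rho(E_{i_ri_{r+2}}(a_ra_{r+1}))=X_rX_{r+1}-X_{r+1}X_r .
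\]
Substituting this into the product corresponding to $(d_ra;\eps')$ and averaging, we get (\ref{flip}).

For $0\le r\le m+1$ define a sequence $\alpha^r$ of $m+1$ signs by $\alpha^r_i=(-1)^i$ for $i<r$ and $\alpha^r_i=(-1)^{i+1}$ for $i\ge r$. The sequences $\alpha^r$ and $\alpha^{r+1}$ differ only in position $r$, and deleting this position leaves the alternating sequence $(+,-,\dots)$. So for $m\ge2$ and $0\le r\le m$, equation (\ref{flip}) gives
\begin{align}
(-1)^rP(d_ra;+,-,\dots)&=P(a;\alpha^{r+1})-P(a;\alpha^r),\label{tel1}\\
(-1)^rP(d_ra;-,+,\dots)&=P(a;-\alpha^{r})-P(a;-\alpha^{r+1}).\label{tel2}
\end{align}

Define $\xi_j,\psi_j\in C^{2j-1}(R,U)$ for $1\le j\le k$ and $\eta_j\in C^{2j}(R,U)$ for $1\le j<k$ by
\begin{align*}
\xi_j(a)&=P(a;+,-,\dots,+,-),\\
\psi_j(a)&=P(a;+,-,\dots,+,-)-P(a;-,+,\dots,-,+),\\
\eta_j(a)&=P(a;-,+,\dots,-,+,-).
\end{align*}
By rotation invariance, $\ot^2\xi_j=\xi_j$ and $\psi_j=(1+\ot)\xi_j$. Hence $\psi_j$ is cyclic and $\oN\xi_j=j\psi_j$. Let $j<k$. Summing (\ref{tel1}) over $0\le r<m$ with $m=2j$, we obtain
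\[
(\ob'\xi_j)(a)=P(a;\alpha^{2j})-P(a;\alpha^0)=(\ot\eta_j)(a)-\eta_j(a),
\]
since $\alpha^{2j}=(+,-,\dots,+,-,-)$ becomes $\alpha^0$ when its last sign is moved to the front. Summing (\ref{tel2}) over $0\le r\le m$ with $m=2j+1$, we obtain
\[
(\ob\eta_j)(a)=P(a;-\alpha^0)-P(a;-\alpha^{2j+2})=\psi_{j+1}(a).
\]

Next, $\psi_1(a,b)$ is the average of $\rho([E_{ij}(a),E_{ji}(b)])$ over $i\ne j$, so
\[
\psi_1(a,b)=\rho(\varphi(a,b))+\lambda(ab-ba),\qquad\text{where }\ \lambda(c)=\rho\Bigl(\frac1n\sum_iE_{ii}(c)\Bigr).
\]
Here $\lambda$ is defined on $[R,R]$, and we extend it linearly to $R$. Thus $\psi_1$ is a cocycle cohomologous to $\rho\circ\varphi$. By (\ref{defS}) and induction, all $\psi_j$ are cocycles and $[\psi_{j+1}]=jS[\psi_j]$. Therefore
\[
[\psi_k]=(k-1)!\,S^{k-1}[\rho\circ\varphi].
\]
But $\xi_k(a)$ is an average of products $(X_0X_2\cdots X_{2k-2})(X_1X_3\cdots X_{2k-1})$, and the first bracket is zero by hypothesis. So $\xi_k=0$ and $\psi_k=0$.
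\end{proof}

Now we show that the hypothesis of Lemma \ref{key} follows from a polynomial relation on one element. What matters is that this element does not depend on $n$ or $R$. We denote the standard matrix units of $M_3(C)$ by $f_{pq}$.

\begin{prop}\label{obstr}
Let $C$ be a unital algebra containing matrix units $e_{ij}$, $1\le i,j\le 2k$, and let $R$ be a subalgebra of $e_{11}Ce_{11}$, so that $M_{2k}(R)\subseteq C$. Let $\varphi\colon C\times C\to Z$ be a cyclic $1$-cocycle with $\varphi(e_{ij},C)=0$ for all $i,j$. Let $L$ be a subalgebra of $\widehat{M_3(C)}$ containing $Z$ and the elements
\[
f_{12},\qquad e_{ii}f_{23},\qquad E_{ij}(a)f_{31}\quad(i\ne j,\ a\in R).
\]
Let $\rho$ be a homomorphism from $L$ to a unital associative algebra $U$. If $\rho(f_{12}+\zeta)$ is a root of a polynomial of degree $k$ for some $\zeta\in Z$, then $S^{k-1}[\rho\circ\varphi|_R]=0$.
\end{prop}

\begin{proof}
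Let $u_s=E_{i_sj_s}(a_s)$, $1\le s\le k$, be disjoint elements of $M_{2k}(R)$ and let $p_s=e_{i_si_s}$. Then $p_su_r=\delta_{sr}u_s$ and $u_rp_s=u_ru_s=0$. Put
\[
x=f_{12}+\zeta,\qquad y_s=p_sf_{23},\qquad w_s=p_sf_{13},\qquad v_s=u_sf_{31}.
\]
The following relations hold in $\widehat{M_3(C)}$, the central terms being zero by (\ref{matrix}) and the condition $\varphi(p_s,C)=0$:
\begin{gather*}
[x,y_s]=w_s,\qquad [x,w_s]=[w_s,y_r]=[w_s,w_r]=0,\\
[w_s,v_r]=\delta_{sr}u_sf_{11},\qquad [u_sf_{11},v_r]=0 .
\end{gather*}
In particular, $w_s$ and $u_sf_{11}$ belong to $L$. Let $p(\rho(x))=0$, where $p$ is monic of degree $k$. Apply the derivations $[\,\cdot\,,\rho(y_1)],\dots,[\,\cdot\,,\rho(y_k)]$ of $U$ to this equation. By the first line of relations, we get
\[
k!\,\rho(w_1)\cdots\rho(w_k)=0 .
\]
Now apply $[\,\cdot\,,\rho(v_1)],\dots,[\,\cdot\,,\rho(v_k)]$. By the second line,
\[
\rho(u_1f_{11})\cdots\rho(u_kf_{11})=0 .
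\]
So Lemma \ref{key} applies to $L\cap(M_{2k}(R)f_{11}\oplus Z)$.
\end{proof}

\section{Central extensions of simple Lie algebras}\label{sec:simple}

In this section we prove Theorem \ref{Main2}. We first construct enveloping algebras from periodically trivial cocycles. The tool is the acyclic models argument behind the Chern character with values in negative cyclic homology, see \cite{Goo2}.

For a non-empty set $X$ let $K_m(X)$ be the free abelian group on $X^{m+1}$, with the usual simplicial boundary $\partial$. Let $\overline K_m(X)$ be its quotient by the tuples with $x_{i-1}=x_i$ for some $1\le i\le m$. The complex $\overline K_*(X)$ is acyclic in positive degrees. It is the normalized complex of a cyclic set, so it carries the Connes operator
\[
\beta(x_0,\dots,x_m)=\sum_{i=0}^m(-1)^{mi}(x_{i-1},x_i,\dots,x_{i+m}),
\]
where subscripts are read modulo $m+1$. One has $\beta^2=0$ and $\partial\beta+\beta\partial=0$, see \cite[Section 2.5]{Lod}.

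\begin{lem}\label{models}
There are homomorphisms $\kappa_j\colon K_m(X)\to\overline K_{m+2j}(X)$, $j\ge0$, natural in $X$, such that $\kappa_0$ is the projection and
\[
\kappa_j\partial=\partial\kappa_j+\beta\kappa_{j-1}\qquad(\kappa_{-1}=0).
\]
\end{lem}

\begin{proof}
We use induction on $j\ge1$ and then on $m$. By naturality it suffices to define $\kappa_j(\iota)$ for $\iota=(0,1,\dots,m)$ and $X=\{0,\dots,m\}$. Put $y=\kappa_j\partial\iota-\beta\kappa_{j-1}\iota$. By induction,
\[
\partial y=-\beta\kappa_{j-1}\partial\iota+\beta(\kappa_{j-1}\partial-\beta\kappa_{j-2})\iota=0 .
\]
Since $y$ has degree $m+2j-1>0$, we can choose $\kappa_j(\iota)$ with $\partial\kappa_j(\iota)=y$.
\end{proof}

\begin{prop}\label{converse}
Let $A$ be a unital locally finite associative algebra and let $\varphi$ be a periodically trivial cyclic $1$-cocycle on $A$. Then $\widehat A$ is embeddable.
\end{prop}

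\begin{proof}
Choose $\Phi_{2j}$ as in Theorem \ref{standard}(1). Let $\Lambda$ be any commutative unital $F$-algebra and let $G$ be the group of units of $A\otimes\Lambda$. We extend all multilinear maps $\Lambda$-linearly. For a normalized cochain $\Phi\in C^m(A,Z)$ define $\Phi^G\colon\overline K_m(G)\to Z\otimes\Lambda$ by
\[
\Phi^G(g_0,\dots,g_m)=\Phi(g_m^{-1}g_0,\,g_0^{-1}g_1,\dots,g_{m-1}^{-1}g_m).
\]
This map is invariant under left translations, $\Phi^G\partial=(\ob\Phi)^G$ and $\Phi^G\beta=(\oB\Phi)^G$. Define $c=\sum_{j\ge0}\Phi_{2j+2}^G\kappa_j$ on $K_2(G)$; the sum is finite. By Lemma \ref{models},
\[
c\,\partial=\sum_{j\ge0}(\ob\Phi_{2j+2}+\oB\Phi_{2j+4})^G\kappa_j=0 .
\]
So $c$ is a homogeneous $2$-cocycle on $G$, and $\gamma(g,h)=c(1,g,gh)$ satisfies
\begin{equation}\label{group}
\gamma(g,h)+\gamma(gh,l)=\gamma(h,l)+\gamma(g,hl).
\end{equation}

By naturality of the $\kappa_j$, the element $\gamma(g,h)$ is a fixed finite linear combination of values of the $\Phi_{2j+2}$ at arguments from the set $\{1,g^{\pm1},h^{\pm1},(gh)^{\pm1}\}$. Each term is multilinear in several copies of $g$, $g^{-1}$, $h$ and $h^{-1}$. Let $r\ge1$ bound the number of these copies, and put
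\[
Q=\prod_{0\le p,q\le r}A^{\otimes p}\otimes(A^{\rm op})^{\otimes q},\qquad
\sigma(g)=\bigl(g^{\otimes p}\otimes(g^{-1})^{\otimes q}\bigr)_{p,q}\in Q\otimes\Lambda .
\]
The algebra $Q$ is locally finite and $\sigma$ is multiplicative. By the above, there is a bilinear map $\Gamma\colon Q\times Q\to Z$, independent of $\Lambda$, such that $\gamma(g,h)=\Gamma(\sigma(g),\sigma(h))$.

Let $\sigma'\colon A\to Q$ be the differential of $\sigma$, defined by $\sigma(1+\epsilon x)=1+\epsilon\sigma'(x)$ with $\epsilon^2=0$. It is a Lie homomorphism, and it is injective because its $(1,0)$-component is the identity. Let $Q_0$ be the span of all non-empty products of elements of $\sigma'(A)$. Take $\Lambda=F[\epsilon_1,\epsilon_2,\dots]/(\epsilon_1^2,\epsilon_2^2,\dots)$. Let each of $g$, $h$, $l$ be a non-empty product of factors $1+\epsilon_ix_i$ with $x_i\in A$, no variable $\epsilon_i$ being used twice. Compare the coefficients in (\ref{group}) of the product of all the variables used. The terms $\gamma(g,h)$ and $\gamma(h,l)$ do not contribute, and we get
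\[
\Gamma(uv,w)=\Gamma(u,vw)\qquad(u,v,w\in Q_0).
\]
Therefore $U=Q_0\oplus Z$ with the product $(u+\zeta)(v+\zeta')=uv+\Gamma(u,v)$ is an associative algebra. It is locally finite because $Q_0$ is.

Finally, let $g=1+\epsilon_1x$ and $h=1+\epsilon_2y$. All arguments of the cochains in $\gamma(g,h)$ are congruent to $1$ modulo the ideal $(\epsilon_1,\epsilon_2)$, whose cube is zero. As the cochains are normalized, the terms with $j\ge1$ vanish, and
\[
\gamma(g,h)=\Phi_2((gh)^{-1},g,h)=\epsilon_1\epsilon_2\,\Phi_2(1,x,y).
\]
So $\Gamma(\sigma'(x),\sigma'(y))=\Phi_2(1,x,y)$, and the commutator of $\sigma'(x)$ and $\sigma'(y)$ in $U$ is
\[
\sigma'(xy-yx)+(\oB\Phi_2)(x,y)=\sigma'(xy-yx)-\Phi_0(xy-yx)+\varphi(x,y).
\]
Hence $x+\zeta\mapsto\sigma'(x)-\Phi_0(x)+\zeta$ is an embedding of $\widehat A$ in $U$.
\end{proof}

The next proposition is proved by the usual argument for central extensions of $\mathfrak{sl}_n(R)$; compare \cite{KL}.

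\begin{prop}\label{allcyclic}
Let $A$ be as in Theorem \ref{Main2}. Every central extension of $L=[A,A]$ is defined by the restriction of a cyclic $1$-cocycle on $A$.
\end{prop}

\begin{proof}
By Lemma \ref{simple}, $A$ has a finite dimensional subalgebra $T=\bigoplus_i\End V_i$ containing $1$, with all $\dim V_i\ge3$. Decomposing the $T$-bimodule $A$, we can write
\[
A=\bigoplus_{i,j}\Hom(V_j,V_i)\otimes A_{ij},\qquad (x\otimes a)(y\otimes b)=xy\otimes ab,
\]
where $A_{ij}=e_iAe_j$ and $e_i$ is a primitive idempotent of $\End V_i$. Put $\mathfrak s=[T,T]$. Let $A'$ be the span of all $x\otimes a$ with $\tr x=0$ in the case $i=j$, and let $A''=\bigoplus_i1_{V_i}\otimes A_{ii}$. Then $A=A'\oplus A''$, where $A'=[\mathfrak s,A]\subseteq L$ and $A''$ is the centralizer of $\mathfrak s$. The Lie algebra generated by $A'$ is normalized by $A'$ and by $A''$. Since $L$ is simple, it equals $L$.

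A central extension of $L$ by $Z$ is a locally finite $\mathfrak s$-module, so it is completely reducible. Choosing an equivariant linear splitting, we may assume that the extension is defined by an $\mathfrak s$-invariant Lie $2$-cocycle $\omega\colon L\times L\to Z$. The $\mathfrak s$-modules $\Hom(V_j,V_i)$, $i\ne j$, and $\mathfrak{sl}(V_i)$ are non-trivial, irreducible and pairwise non-isomorphic. By Schur's lemma, $\omega(A',L\cap A'')=0$, the cocycle $\omega$ pairs the $(i,j)$-component of $A'$ only with the $(j,i)$-component, and on these components
\[
\omega(x\otimes a,y\otimes b)=\tr(xy)\,\varphi_{ij}(a,b)
\]
for some bilinear maps $\varphi_{ij}\colon A_{ij}\times A_{ji}\to Z$. Define a skew-symmetric map $\varphi$ on the whole of $A\times A$ by the same rule.

Let $a\in A_{ij}$, $b\in A_{jl}$ and $c\in A_{li}$. Choose three distinct basis vectors $p\in V_i$, $q\in V_j$, $r\in V_l$, and let $e_{pq}$, $e_{qr}$, $e_{rp}$ be the corresponding matrix units. The cocycle identity for $\omega$ on $e_{pq}\otimes a$, $e_{qr}\otimes b$, $e_{rp}\otimes c$ reads
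\[
\varphi_{il}(ab,c)+\varphi_{ji}(bc,a)+\varphi_{lj}(ca,b)=0 .
\]
So $\varphi$ is a cyclic $1$-cocycle. The Lie cocycle $\omega-\varphi|_L$ vanishes on $A'\times L$. The radical of a Lie $2$-cocycle is a subalgebra and $A'$ generates $L$, so $\omega=\varphi|_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
By Propositions \ref{converse} and \ref{allcyclic}, only the ``only if'' part of (2) remains. Let $\rho$ be an embedding of $L=[A,A]\oplus Z$ in a locally finite associative algebra $U$, which we may assume to be unital. By Lemma \ref{simple}, $A$ contains matrix units $f_{pq}$, $1\le p,q\le3$. Put $C=f_{11}Af_{11}$, so that $M_3(C)\subseteq A$. Let $k$ be the degree of the minimal polynomial of $\rho(f_{12})$.

By Lemma \ref{simple} again, $C$ contains matrix units $e_{ij}$, $1\le i,j\le2k$. The $f_{pq}$ and the $e_{ij}$ generate a finite dimensional semisimple subalgebra $T$. By Lemma \ref{normal}, we may replace $\varphi$ by a cohomologous cocycle with $\varphi(T,A)=0$. The resulting isomorphism of extensions takes the element $f_{12}$ to $f_{12}+\zeta$ for some $\zeta\in Z$. Since $Cf_{pq}\subseteq[A,A]$ for $p\ne q$, Proposition \ref{obstr} applies with $R=e_{11}Ae_{11}$. Composing with a linear left inverse of $\rho|_Z$, we get $S^{k-1}[\varphi|_R]=0$. By Theorem \ref{standard}(2), $S^{k-1}[\varphi]=0$.
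\end{proof}

\section{Cyclic cocycles on nilpotent algebras}\label{sec:nilp}

This section is devoted to the following result.

\begin{thm}\label{nilp}
For every $k\ge1$ there is a finite dimensional nilpotent associative algebra $R_k$ with a cyclic $1$-cocycle $\varphi_k\colon R_k\times R_k\to F$ such that $S^k[\varphi_k]\ne0$.
\end{thm}

We use a discrete model of a circle bundle of small curvature over a large torus. It is known that $S$ corresponds to multiplication by the Euler class \cite[Chapter 7]{Lod}, and that the Euler class of a triangulated circle bundle can be read off from cyclic orders \cite{MS}. The special case that we need is proved directly in Lemma \ref{euler}.

Fix $k$. Put $q=2k+1$ and $\delta=2^{-q-2}$, and fix an integer $M>90q/\delta^3$. Give the torus $\mathbb T=\mathbb R^q/M\mathbb Z^q$ its standard triangulation. The vertex set is $V=(\mathbb Z/M)^q$, and a maximal simplex is obtained by starting at a vertex and adding the $q$ standard basis vectors one at a time, in any order. For adjacent vertices $x,y$ let $\overrightarrow{xy}$ be the representative of $y-x$ in $\pm\{0,1\}^q$. Every vertex has fewer than $2^{q+1}$ neighbours. Let
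\[
\Omega(u,v)=\sum_{i=1}^k(u_{2i-1}v_{2i}-u_{2i}v_{2i-1}).
\]
For $x,y\in V$ the number $\Omega(x,y)/M$ is well defined in $\mathbb R/\mathbb Z$.

There is a function $h\colon V\to\mathbb R/\mathbb Z$ such that, for all adjacent $x$ and $y$, the element
\begin{equation}\label{phase}
h(y)-h(x)+\Omega(x,y)/M\in\mathbb R/\mathbb Z
\end{equation}
is at distance at least $\delta$ from $0$. Indeed, choose the values one at a time. Each neighbour already treated excludes an arc of length $2\delta=2^{-q-1}$, and these arcs cannot cover the circle. Let $\theta(x,y)\in[\delta,1-\delta]$ be the representative of (\ref{phase}). Then
\[
\theta(x,y)+\theta(y,x)=1 .
\]
Define the \emph{length} of an edge path $w=(x_0,\dots,x_r)$ by $\ell(w)=\sum_i\theta(x_i,x_{i+1})$. We call $w$ \emph{non-trivial} if $r\ge1$.

\begin{lem}\label{gap}
Let $w$ be a non-trivial closed path with $\ell(w)\le3$. Then $w$ lifts to a closed path in $\mathbb Z^q$, and $\ell(w)$ differs from a positive integer by less than $\delta/10$.
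\end{lem}

\begin{proof}
The path has $r\le3/\delta<M$ edges, so any lift $\tilde x_0,\dots,\tilde x_r$ is closed. Modulo $\mathbb Z$ we have
\begin{equation}\label{hol}
\ell(w)\equiv\frac1M\sum_i\Omega(\tilde x_i,\tilde x_{i+1})=\frac1M\sum_i\Omega(\tilde x_i-\tilde x_0,\,\tilde x_{i+1}-\tilde x_i).
\end{equation}
The right-hand side has absolute value at most $qr^2/M<\delta/10$. The integer is positive because $\ell(w)\ge\delta$.
\end{proof}

For an ordered triangle $(x,y,z)$ put $\nu(x,y,z)=\Omega(\overrightarrow{xy},\overrightarrow{xz})/M$, so that $|\nu|<\delta/10$. The closed path $(x,y,z,x)$ has length in $[3\delta,3-3\delta]$, and by (\ref{hol}) this length is $\nu+1$ or $\nu+2$. Put $o(x,y,z)=1$ in the first case and $o(x,y,z)=-1$ in the second. Thus
\begin{equation}\label{tri}
\theta(x,y)+\theta(y,z)-\theta(x,z)=\nu(x,y,z)+\tfrac12\bigl(1-o(x,y,z)\bigr).
\end{equation}
Let $\omega(x,y)$ be the last coordinate of $\overrightarrow{xy}$.

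\begin{lem}\label{volume}
The functions $\omega$ and $o$ are alternating simplicial cocycles on $\mathbb T$, and $[o]^k\cup[\omega]\ne0$ in $H^q(\mathbb T,F)$.
\end{lem}

\begin{proof}
Regard $\Omega$ as a closed $2$-form on $\mathbb T$. Then $\nu$ is obtained by integrating $2\Omega/M$ over triangles, and $\omega$ by integrating $dx_q$ over edges. So both are alternating cocycles. By (\ref{tri}), $\nu-o/2$ is the coboundary of the alternating cochain $\theta-1/2$. Hence $o$ is an alternating cocycle and $[o]=2[\nu]$ in real cohomology. As $\Omega^k\wedge dx_q$ is a volume form, de Rham's theorem shows that $[o]^k\cup[\omega]\ne0$ over $\mathbb R$. Both cocycles are integral, so the same holds over $\mathbb Q$ and over $F$.
\end{proof}

Call an ordering $(x_0,\dots,x_m)$ of the vertices of a simplex \emph{positive} if $o(x_i,x_j,x_l)=1$ whenever $i<j<l$. Let $\Sigma_m$ be the set of positive orderings of $m$-simplices. Rotations and the deletions $d_i$ of the $i$th vertex preserve positivity, so $\Sigma$ is a precyclic set.

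Every simplex has exactly one positive ordering with a given first vertex $x_0$. Uniqueness holds because $o$ is alternating. For existence, order the other vertices $y$ by increasing $\theta(x_0,y)$. If $\theta(x_0,y)\le\theta(x_0,z)$, then the left-hand side of (\ref{tri}) for $(x_0,y,z)$ is at most $1-\delta$, so $o(x_0,y,z)=1$. The cocycle identity for $o$ then gives $o(x_i,x_j,x_l)=1$ for $0<i<j<l$.

It follows that the cyclic cochains on $\Sigma$ are the same as the alternating simplicial cochains on $\mathbb T$, with $\ob$ the simplicial coboundary. So the cyclic cohomology of $\Sigma$ is $H^*(\mathbb T,F)$.

\begin{lem}\label{euler}
Under this identification, $S[\psi]=-\frac12[o]\cup[\psi]$.
\end{lem}

\begin{proof}
Let $\psi$ be a cocycle of degree $n-1$. For $x\in\Sigma_n$ put $y_i(x)=(-1)^i\psi(d_ix)$. Then $\sum_{i=0}^ny_i=0$ and $\ob'\psi=-y_n$. Put $\eta=\sum_{i=0}^niy_i$. Since $\psi$ is cyclic, $\ot y_i=y_{i-1}$ for $i\ge1$. Therefore
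\[
(\ot-1)\eta=\sum_{i<n}y_i-ny_n=(n+1)\,\ob'\psi .
\]
As $\oN\psi=n\psi$, it follows from (\ref{defS}) that $n(n+1)S[\psi]=[\ob\eta]$.

Fix $x\in\Sigma_{n+1}$. For $i<j$ let $\psi_{ij}$ be $(-1)^{i+j}$ times the value of $\psi$ on $x$ with $x_i$ and $x_j$ deleted. Expanding the definitions, we find
\[
(\ob\eta)(x)=\sum_{i<j}(i-j+1)\psi_{ij}.
\]
The equation $(\ob\psi)(d_jx)=0$ says that $\sum_{i<j}\psi_{ij}=\sum_{l>j}\psi_{jl}$ for each fixed $j$. Multiplying by $j$ and summing over $j$, we get
\begin{equation}\label{weights}
\sum_{i<j}(j-i)\psi_{ij}=0 .
\end{equation}
Hence $(\ob\eta)(x)=\sum_{i<j}\psi_{ij}$.

On the other hand, $[o]\cup[\psi]$ is represented by the alternation of the cochain $o(x_0,x_1,x_2)\,\psi(x_2,\dots,x_{n+1})$. Group the permutations according to their first three values. Then the value of the alternation on $x$ is
\[
-\frac{2\,(n-1)!}{(n+2)!}\sum_{i<j}\psi_{ij}\sum_{l\ne i,j}o(x_i,x_j,x_l).
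\]
Here $o(x_i,x_j,x_l)$ is $-1$ if $i<l<j$ and $1$ otherwise, so the inner sum is $n+2-2(j-i)$. By (\ref{weights}), the whole expression equals $-\frac{2}{n(n+1)}(\ob\eta)(x)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilp}]
Let $P$ be the algebra whose basis is the set of all edge paths in $\mathbb T$, including the trivial ones. The product is concatenation, or zero if the ends do not match. Define a linear function $\tau$ on $P$ by $\tau(w)=1$ if $w$ is a non-trivial closed path with $\ell(w)<3/2$, and $\tau(w)=0$ for all other paths. Then $\tau(ab)=\tau(ba)$, so
\[
I=\{a\in P\mid\tau(aP)=0\}
\]
is a two-sided ideal. It contains all paths of length at least $3/2$. Let $R_k$ be the span of the images of the non-trivial paths in $P/I$. Every edge has length at least $\delta$, so $R_k$ is finite dimensional and nilpotent.

Let $\omega(w)$ be the sum of the values of $\omega$ along a path $w$. Then $D(w)=\omega(w)w$ defines a derivation of $P$, and $\tau\circ D=0$ by the first assertion of Lemma \ref{gap}. Put $\varphi_k(a,b)=\tau(aD(b))$. The equations $\tau(D(ab))=0$ and $\tau(D(abc))=0$ say that $\varphi_k$ is a cyclic $1$-cocycle on $P$. It vanishes on $I\times P$, so it induces a cocycle on $R_k$.

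Let $e_{xy}\in R_k$ be the image of the edge $(x,y)$. All paths $(x,y,x)$ have length $1$, so the element $e_{xx}=e_{xy}e_{yx}$ does not depend on the neighbour $y$. We claim that
\begin{equation}\label{rel}
e_{xy}e_{yz}=e_{xz}\qquad\text{if }o(x,y,z)=1 .
\end{equation}
Indeed, let $w$ be a path from $z$ to $x$. By (\ref{tri}), the lengths of the closed paths $(x,y,z)w$ and $(x,z)w$ differ by less than $\delta/10$. If one of these lengths is less than $3/2$, then it is less than $1+\delta/10$ by Lemma \ref{gap}, so the other is also less than $3/2$. Thus $\tau$ takes the same value on both paths, which proves (\ref{rel}).

It follows that the maps
\[
\Sigma_m\to R_k^{\otimes(m+1)},\qquad (x_0,\dots,x_m)\mapsto e_{x_mx_0}\otimes e_{x_0x_1}\otimes\dots\otimes e_{x_{m-1}x_m},
\]
commute with the face maps and with the rotations. So they induce a map $HC^*(R_k,F)\to H^*(\mathbb T,F)$ commuting with $S$. Since $\varphi_k(e_{yx},e_{xy})=\omega(x,y)$, this map sends $[\varphi_k]$ to $[\omega]$. By Lemmas \ref{euler} and \ref{volume}, it sends $S^k[\varphi_k]$ to $(-\frac12)^k[o]^k\cup[\omega]\ne0$.
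\end{proof}

\section{Non-embeddable Lie algebras}

We now assemble the algebras $R_k$ of Theorem \ref{nilp}. All cocycles in this section take values in $Z=Fz$, which we identify with $F$.

\begin{prop}\label{ex1}
There is a simple unital locally finite associative algebra $A$ of countably infinite dimension with a cyclic $1$-cocycle which is not periodically trivial.
\end{prop}

\begin{proof}
We use the standard block diagonal construction of simple direct limits. Let $C_j=(R_1\oplus\dots\oplus R_j)^+$, with the cocycle $\varphi_1\oplus\dots\oplus\varphi_j$. Define $A_j=M_{n_j}(C_j)$ inductively, starting from $n_1=1$. Let $\pi_j\colon A_j\to M_{m_j}(F)$ be the regular representation, put $n_{j+1}=n_j+m_j$, and embed $A_j$ in $A_{j+1}$ by
\[
a\mapsto\diag(a,\pi_j(a)).
\]
Let $A$ be the union of the $A_j$. If $0\ne a\in A_j$, then the image of $a$ in $A_{j+1}$ has a non-zero scalar entry, so it generates $A_{j+1}$ as an ideal. Hence $A$ is simple.

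Scalar entries do not contribute to (\ref{matrix}), so the cocycles on the $A_j$ are compatible and define a cocycle $\varphi$ on $A$. Its restriction to the subalgebra $E_{11}(R_k)$ of $A_k$ is $\varphi_k$. Therefore $S^k[\varphi]\ne0$ for all $k$.
\end{proof}

\begin{prop}\label{ex2}
There is a locally nilpotent Lie algebra $L$ of countable dimension, with an element $x$ and a non-zero central element $z$, such that the following hold.

(1) All operators $\ad y$, $y\in L$, are nilpotent, and $(\ad x)^3=0$.

(2) If $\rho$ is a homomorphism from $L$ to an associative algebra and $\rho(x)$ is algebraic, then $\rho(z)=0$.
\end{prop}

\begin{proof}
Put
\[
C=\Bigl(\bigoplus_{k\ge1}M_{2k}(R_k^+)\Bigr)^+,\qquad J=\bigoplus_{k\ge1}M_{2k}(R_k).
\]
Then $C$ is locally finite and $J$ is a locally nilpotent ideal of $C$. Let $\varphi$ be the cocycle on $C$ given by the direct sum of the extensions of the $\varphi_k$. Let $H$ be the subalgebra of $M_3(C)$ consisting of the matrices whose entries on and below the diagonal lie in $J$. Since $H^3\subseteq M_3(J)$, the algebra $H$ is nil. Being locally finite, it is locally nilpotent. So $L=\widehat H=H\oplus Fz$ is a locally nilpotent Lie algebra in which all $\ad y$ are nilpotent. Put $x=f_{12}$. We have $x^2=0$ in $H$ and $\varphi(x,H)=0$, so $(\ad x)^3=0$.

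Suppose that $\rho(x)$ is a root of a polynomial of degree $k\ge1$. Apply Proposition \ref{obstr} with $R=R_k$ and the matrix units of $M_{2k}(R_k^+)$. We get $S^{k-1}[\rho\circ\varphi_k]=0$. If $\rho(z)\ne0$, then composing with a linear function equal to $1$ on $\rho(z)$ gives $S^{k-1}[\varphi_k]=0$. This contradicts Theorem \ref{nilp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $A$ and $\varphi$ be as in Proposition \ref{ex1} and put $L_1=[A,A]\oplus Fz\subseteq\widehat A$. By Lemma \ref{basic}, $L_1$ is locally finite and ad-algebraic. By Theorem \ref{Main2} and Lemma \ref{basic}(1), it embeds in no algebraic associative algebra. The quotient $L_1/Fz\cong[A,A]$ is simple, so the centre of $L_1$ is $Fz$. If $L_1$ were not perfect, it would be isomorphic to the direct sum of the Lie algebras $[A,A]$ and $F$, which is embeddable. So $L_1$ is perfect. For $L_2$ take the Lie algebra of Proposition \ref{ex2}.
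\end{proof}

\begin{cor}\label{findim}
For every $k$ there is a finite dimensional nilpotent Lie algebra $L$ with an element $x$ such that $(\ad x)^3=0$ and, for every faithful representation $\rho$ of $L$, the operator $\rho(x)$ is not a root of any non-zero polynomial of degree at most $k$.
\end{cor}

\begin{proof}
Repeat the proof of Proposition \ref{ex2}, keeping only the $k$th summand in the definitions of $C$ and $J$.
\end{proof}

\begin{rem}
The proofs of Theorem \ref{nilp}, Proposition \ref{ex2} and Corollary \ref{findim} do not use that $F$ is algebraically closed. So Question \ref{Q} has a negative answer over every field of characteristic zero.
\end{rem}

\end{document}
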